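# Saturate by sequence: robust and minimax-efficient mixed models for longitudinal cluster randomized trials with informative cluster sizes

Claude

*Autonomous unpublished manuscript*

## Abstract

Linear mixed-effects models gain precision in longitudinal cluster randomized trials (CRTs) by combining information across periods, but they are generally inconsistent under informative cluster sizes (ICS). Lee, Harhay and Li repaired the parallel-trial model with a treatment × size interaction and asked whether the repair extends to multi-period designs. We answer this question. First, interacting centered size terms with the randomized *sequence* makes a linear mixed-effects model robust in any design, under arbitrary dependence of outcomes on cluster-period sizes. Its coefficients equal, in finite samples, a generalized least squares combination of model-robust standardization estimators. Second, interacting size with *treatment* fails whenever the random effects improve precision in a trial with equal sizes, unless the treatment effect is left completely unrestricted in size. Third, we find the exact minimax efficiency of robust mixed models that use $d$ functions of size, when sizes are constant over time and vary between clusters by a factor of at most $K$. It equals $4\sqrt K/(1+\sqrt K)^2$ for $d=1$, is given by Zolotarev's rational approximation problem in general, and is attained by sequence saturation. For $K=10$, two functions guarantee 99% efficiency in every design.

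**Keywords:** cluster randomized trial, informative cluster sizes, stepped wedge, saturation, g-computation, minimax efficiency

## 1 Introduction

Many CRTs follow their clusters over several periods. Examples are stepped-wedge trials, crossover trials and parallel trials with a baseline period. They are usually analyzed with a mixed-effects model [1], which lets each cluster serve partly as its own control. This can reduce the variance several-fold relative to independence estimating equations (IEE).

Cluster sizes are informative when they are associated with outcomes or treatment effects. The individual-average and cluster-average treatment effects (iATE, cATE) can then differ, and the mixed model generally targets neither [2, 3]. Existing robustness results for longitudinal mixed models rely on non-informative enrollment [4].

The available remedies replace or post-process the mixed model. They include regression under working independence [5], cluster fixed effects [3, 6], and model-robust standardization (MRS) [7, 8], which compares clusters within each period. Purpose-built estimators that combine periods have also been developed for staggered rollouts [9, 10].

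Lee, Harhay and Li [11] showed that the mixed model itself can be kept in a parallel trial. Adding cluster size and its interaction with treatment, followed by g-computation (CS-g), restores consistency even if these terms are misspecified. They proposed multi-period designs as a next step and hoped for an equally simple solution. Those designs are where the question matters most. In a parallel trial with equal sizes and no covariates, the mixed model and IEE coincide, so there is no gain across periods to protect.

In this work we show that a simple solution exists, that the direct extension of CS-g is not one, and that our solution is minimax optimal. For the standard stepped-wedge model with sizes constant over time, it adds two covariates: centered cluster size, and its product with the cluster's *total number of treated periods*.

Several earlier ideas enter the proofs. Placing a covariance-weighted vector in the model space underlies Kruskal's theorem [12], Mundlak's device [13] and internal bias calibration [14]. Centered interactions go back to Lin [15] and, for clusters, to Su and Ding [16]. Our lower bound is a weighted, constrained relative of Moussa's theorem on low-rank approximation of the Cauchy kernel [17].

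We state our assumptions (Section 2) and estimands (Section 3), and introduce sequence-saturated models with g-computation (SS-g; Section 4). We then prove their robustness (Section 5), the failure of treatment × size saturation (Section 6), and the minimax theorem (Section 7). A numerical illustration (Section 8) and a discussion (Section 9) follow. Proofs not given in the text are in the Appendix.

## 2 Assumptions

Consider $m$ clusters, $J$ periods and $S$ treatment sequences. Cluster $i$ is assigned sequence $Z_i$ and provides $n_i$ measurements, of which $N_{ij}$ fall in period $j$. Individuals may be measured once or repeatedly. Let $T_i$ be the $n_i\times J$ matrix of period indicators.

The *baseline information* of a cluster comprises $T_i$, the record of who is measured when, and any covariates. It is unaffected by treatment. Let $Y_i(s)\in\mathbb R^{n_i}$ be the potential outcomes under sequence $s$, so that $Y_i=Y_i(Z_i)$.

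**A1.** (*Super-population sampling*) Clusters are independent and identically distributed, $n_i$ is bounded, and all outcomes and regressors have finite second moments.

**A2.** (*Cluster randomization*) $Z_i$ is independent of the baseline information and potential outcomes, and $P(Z_i=s)=\pi_s>0$.

Nothing restricts the dependence of outcomes on $(N_{i1},\dots,N_{iJ})$, or the dependence within a cluster. We drop the subscript $i$ inside expectations. We write $\mathbb P_m$ for the average over all clusters, $\mathbb P_{m,s}$ for the average over those in sequence $s$, and $\hat\pi_s$ for the observed proportion in sequence $s$.

## 3 Treatment Effect Estimands and Informative Cluster Sizes

Let $W_i$ be a bounded, nonnegative diagonal matrix of weights determined by the baseline information, with $\Lambda=E[T^\top WT]$ nonsingular. The weighted period means under sequence $s$ are

$$\mu(s)=\Lambda^{-1}E[T^\top WY(s)]\in\mathbb R^J. \tag{1}$$

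The choice $W_i=I$ gives individual averages. Weights $1/N_{ij}$ or $1/n_i$ give cluster-period or cluster averages [5, 8].

**A3.** (*Marginal structure*) There is $\beta\in\mathbb R^q$ with $\mu(s)=D_s\beta$ for all $s$. The $J\times q$ matrices $D_s$ are known, and their stack has rank $q$.

Typically $\beta$ lists the means of *cells*, and $D_s$ picks the cell that sequence $s$ occupies in each period. If a cell is a period together with the treatment history up to that period, A3 follows from no anticipation. If it is a period together with the current treatment, A3 follows from no anticipation and no carryover.

The constant-effect model of Hussey and Hughes [1] has $D_s=(I_J,z_s)$, where $z_s$ is the vector of treatment indicators. In every case A3 concerns only averages over all sizes.

We estimate $\beta$ and contrasts $\Delta=c^\top\beta$, $c\ne0$. Risk ratios, odds ratios and averages over periods with estimated weights follow by the delta method.

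## 4 SS-g: Sequence-saturated Models with g-computation

### 4.1 Sequence-saturated Models

For each sequence $s$, let $U_i(s)$ be a matrix of regressors computed from the baseline information. Put $\hat\Lambda=\mathbb P_mT^\top WT$ and $\hat L_i=W_iT_i\hat\Lambda^{-1}$, so that $\mathbb P_m\hat L^\top T=I$. Center the regressors within periods, using *all* clusters:

$$\tilde U_i(s)=U_i(s)-T_i\,\mathbb P_m\hat L^\top U(s).$$

The working model is

$$Y_i=T_iD_{Z_i}\beta+\tilde U_i(Z_i)\gamma+e_i,\qquad \operatorname{Cov}(e_i)=\Sigma_i(\theta). \tag{2}$$

It is fitted without weights. Thus $(\hat\beta,\hat\gamma)$ is the generalized least squares (GLS) estimator at some estimate $\hat\theta$, such as maximum likelihood (ML) or restricted ML (REML).

**A4.** (*Regularity*) $\Sigma_i(\theta)=\sum_r\omega_r(\theta)A_{ir}$ is a finite sum, with bounded matrices $A_{ir}$ determined by the baseline information. The estimate $\hat\theta$ lies in a compact set $\Theta$ on which the $\omega_r$ are continuous and the eigenvalues of $\Sigma_i$ are bounded away from zero. The regressors in (2), centered at their population means, are linearly independent in mean square.

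A4 allows nested and decaying correlations, cohorts, subclusters and variance components equal to zero. Define

$$\hat V=\mathbb P_m\hat L^\top\Sigma(\hat\theta)\hat L,\qquad \hat H=\sum_s\hat\pi_sD_s^\top\hat V^{-1}D_s .$$

We call (2) *sequence-saturated* if there are matrices $B_1,\dots,B_S$ and $C$, which may depend on the data but not on $i$, such that

$$\Sigma_i(\hat\theta)\hat L_i\hat V^{-1}D_s=T_iB_s+U_i(s)C\qquad\text{for all } i,s. \tag{3}$$

Condition (3) can always be arranged in advance, without knowing $\theta$. Its left side is a combination of the columns of $A_{ir}W_iT_i$ with coefficients that depend only on $s$. It therefore suffices to interact these columns with sequence, dropping any that are redundant. For $W_i=I$ and a random intercept, the columns are the cluster-period sizes. Other covariates may be added freely.

Fewer terms are needed with *common sizes*, $N_{ij}=N_i$ for all $j$. Order the measurements by period, take $W_i=I$, and let

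$$\Sigma_i=\Omega_0\otimes I_{N_i}+G\otimes\mathbf 1\mathbf 1^\top,\qquad \Omega(x)=\Omega_0+xG. \tag{4}$$

Here $\Omega_0$ is positive definite and $G$ is positive semidefinite, both $J\times J$. Then $\Sigma_iT_i=T_i\Omega(N_i)$. With $\tilde N_m=\sum N_i^2/\sum N_i$, we have $\hat V=\Omega(\tilde N_m)/\mathbb P_mN$, and the left side of (3) is

$$T_iD_s+(N_i-\tilde N_m)\,T_i\,G\,\Omega(\tilde N_m)^{-1}D_s. \tag{5}$$

If $\Omega_0$ and $G$ are exchangeable, then $G\Omega^{-1}$ is a combination of $I$ and $\mathbf 1\mathbf 1^\top$. It is a multiple of $\mathbf 1\mathbf 1^\top$ when $G$ is. This gives Table 1.

**Table 1.** Terms that saturate the model for individual-average estimands, before centering.

| Working covariance | Sizes | Terms |
|---|---|---|
| Any allowed by A4 | any | sequence × columns of $A_{ir}T_i$ |
| Random intercept | any | sequence × $(N_{i1},\dots,N_{iJ})$ |
| Any of the form (4) | common | sequence × period × $N_i$ |
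| Random intercept | common | $N_i$ × column totals of $D_s$ |
| Nested exchangeable | common | previous row, and $N_i$ × columns of $D_s$ |

### 4.2 G-computation

Let $\hat f_i(s)=T_iD_s\hat\beta+\tilde U_i(s)\hat\gamma$ be the prediction for cluster $i$ under sequence $s$. Because of the centering,

$$\mathbb P_m\hat L^\top\hat f(s)=D_s\hat\beta.$$

The fitted coefficients are therefore already the g-computation estimates. The MRS estimator [7] for sequence $s$ adds the mean residual in that sequence:

$$\hat\mu_{\rm MRS}(s)=\mathbb P_m\hat L^\top\hat f(s)+\mathbb P_{m,s}\hat L^\top\{Y-\hat f(s)\}. \tag{6}$$

### 4.3 Summary

1. Add the size terms of Table 1 to the chosen mixed model, centered over the whole trial.
2. Fit the model as usual and read off $\hat\beta$.
3. Estimate the variance from the influence function in Theorem 1.

For the Hussey–Hughes model with common sizes, the first two steps are

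`lmer(y ~ period + trt + Nc + Nc:ntrt + (1|cluster))`

where `Nc` is $N_i-\tilde N_m$ and `ntrt` is the number of treated periods in the cluster's sequence. With a single period, `ntrt` is the treatment indicator and we recover CS-g.

## 5 Robust Consistency of SS-g

**Theorem 1.** *Suppose that A1–A4 hold and that (2) is sequence-saturated.*

*(a) Whenever all sequences are observed and the inverses exist,*

$$\hat\beta=\hat H^{-1}\sum_s\hat\pi_sD_s^\top\hat V^{-1}\hat\mu_{\rm MRS}(s). \tag{7}$$

*(b) $\hat\beta-\beta=O_p(m^{-1/2})$, whether or not $\hat\theta$ converges.*

*(c) If $\hat\theta$ converges in probability, at any rate, then $m^{1/2}(\hat\beta-\beta)=m^{-1/2}\sum_i\psi_i+o_p(1)$ is asymptotically normal, where*

$$\psi=H^{-1}\Big[D_Z^\top V^{-1}L^\top\{Y-f(Z)\}+\sum_s\pi_sD_s^\top V^{-1}L^\top\tilde U(s)\gamma^*\Big].$$

*Here $H,V,L,f,\tilde U,\gamma^*$ denote the probability limits of their sample versions. The plug-in estimator $\mathbb P_m\hat\psi\hat\psi^\top$ is consistent for $E[\psi\psi^\top]$.*

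Neither the covariance nor the size and covariate terms need to be correct. In a parallel trial the stack of the $D_s$ is square, and (7) reduces to the identity between CS-g and MRS in [11]. In a longitudinal trial the residual terms in (6) do not vanish separately. Only their GLS combination does, which allows the model to go on borrowing information across periods.

*Proof of Theorem 1(a).* Multiply (3) by $\hat L_i^\top$ and average over all clusters. This gives $D_s=B_s+\{\mathbb P_m\hat L^\top U(s)\}C$, and so

$$\Sigma_i(\hat\theta)\hat L_i\hat V^{-1}D_s=T_iD_s+\tilde U_i(s)C .$$

At $s=Z_i$, each column on the right is a linear combination of the regressors in (2), with the same coefficients for every cluster. The GLS normal equations make such a column orthogonal to $\Sigma_i(\hat\theta)^{-1}\{Y_i-\hat f_i(Z_i)\}$, in sum over $i$. The covariance matrices cancel, leaving

$$\sum_s\hat\pi_sD_s^\top\hat V^{-1}\,\mathbb P_{m,s}\hat L^\top\{Y-\hat f(s)\}=0 .$$

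By (6), the last average equals $\hat\mu_{\rm MRS}(s)-D_s\hat\beta$. Solving for $\hat\beta$ gives (7). $\square$

Parts (b) and (c) are proved in Appendix A.1. The proofs never use that $T_i$ consists of indicators. They hold for any bounded baseline matrix $T_i$, with (1) read as a least squares coefficient and centering read as taking residuals. We use this in Section 7.

## 6 Failure of Treatment × Size Saturation

For the rest of the paper we consider the iATE with common sizes, covariance (4), and no other covariates. The size $N$ has finite support $\mathcal N$. Write $\tilde E[\,\cdot\,]=E[N\,\cdot\,]/E[N]$ and $\tilde N=\tilde E[N]$.

We assume that the vector of period means satisfies $E[\bar Y(s)\mid N]=D_s\nu(N)$ for an arbitrary function $\nu$. This is automatic for the cell structures of Section 3, and it gives $\Delta=\tilde E[c^\top\nu(N)]$. An estimator is *robust* if it is consistent for $\Delta$ under every such law satisfying A1 and A2. Variance components are estimated by ML or REML over a compact set on which they are identifiable.

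The unbiased contrasts of sequence-period means, and their variances at size $x$ (multiplied by $mx$), are

$$\mathcal A=\Big\{a=(a_1,\dots,a_S):\sum_s\pi_sD_s^\top a_s=c\Big\},\qquad v(a,x)=\sum_s\pi_sa_s^\top\Omega(x)a_s .$$

Let $H(x)=\sum_s\pi_sD_s^\top\Omega(x)^{-1}D_s$. By the Gauss–Markov theorem,

$$\phi(x):=\min_{a\in\mathcal A}v(a,x)=c^\top H(x)^{-1}c,$$

and the unique minimizer is $a_s=\Omega(x)^{-1}D_sH(x)^{-1}c$. Let $a^0$ be the minimizer at $x=0$. It belongs to the fit without cluster-level random effects, which is IEE when $\Omega_0\propto I$.

**Lemma 1.** *There are $r\ge0$, $\phi_0>0$, $\phi_1\ge0$, positive numbers $h_k,t_k$ and vectors $b_k$ $(k=1,\dots,r)$ with the following properties. For all real $g_k$, the contrast $a=a^0+\sum_k(1-g_k)b_k$ lies in $\mathcal A$, and for $x>0$,*

$$v(a,x)=\phi_0+\phi_1x+\sum_k\frac{h_kx}{x+t_k}\{1+\zeta(g_k,x,t_k)^2\},\qquad \zeta(g,x,t)=\frac{(x+t)g-t}{\sqrt{xt}}. \tag{8}$$

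*Moreover, $\phi(x)=\phi_0+\phi_1x+\sum_kh_kx/(x+t_k)$.*

Since $a^0$ corresponds to $g_k=1$, we have $r\ge1$ exactly when the random effects strictly improve on $a^0$ in a trial with equal sizes.

Now consider any *fitted model*: a mixed model with regressors $\hat X_s(N)$ for the period means, together with an estimator $\hat\Delta=\hat\ell^\top\hat b$ that is linear in its coefficients $\hat b$. The quantities $\hat X_s$ and $\hat\ell$ may depend on the observed sizes and allocation. We require that they converge in probability to limits $X_s$ and $\ell$, with linearly independent regressors. The model's *implied contrast* is

$$a_s(x)=\Omega(x)^{-1}X_s(x)\,\mathcal I^{-1}\ell,\qquad \mathcal I=\tilde E\sum_s\pi_sX_s(N)^\top\Omega(N)^{-1}X_s(N). \tag{9}$$

Let $\mathcal P_0$ be the Gaussian law with mean zero and covariance (4) at a given $\theta_0\in\Theta$. Under this law the basic mixed model is correct.

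**Lemma 2.** *Evaluate (9) at $\theta_0$. Under $\mathcal P_0$, the asymptotic variance of $m^{1/2}\hat\Delta$ is $\tilde E[v(a(N),N)]/E[N]$. If the fitted model is robust, then $a(x)\in\mathcal A$ for every $x\in\mathcal N$.*

The direct extension of CS-g uses the mean $D_Zu(N)$, where $u$ ranges over a prespecified linear space $\mathcal U$ of functions $\mathcal N\to\mathbb R^q$. It estimates $\Delta$ by $\sum_i N_ic^\top\hat u(N_i)/\sum_i N_i$. This class includes interactions of treatment, period and exposure time with polynomials, splines or categories of size.

**Theorem 2.** *Let the working model replace $(\Omega_0,G)$ in (4) by $(\theta_1\Omega_0,\theta_2G)$, where $\Theta$ contains $(1,\kappa)$ for all $\kappa$ in an open interval of positive numbers.*

*(a) If $r=0$, CS-g with all affine functions of size is robust. Under $\mathcal P_0$ it has the same asymptotic variance as the fit without cluster-level random effects.*

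*(b) If $r\ge1$, CS-g is robust only if $\{c^\top u:u\in\mathcal U\}$ contains every function on $\mathcal N$.*

*(c) With a random intercept, $r\ge1$ in every stepped-wedge or parallel design with an untreated baseline period. This holds when $\Delta$ is an average of period-specific effects with nonnegative weights, and when it is the Hussey–Hughes treatment coefficient.*

Thus linear interactions fail in a stepped-wedge trial as soon as three sizes are possible, and no other basis helps unless it spans all the size indicators. The sequence terms escape this result because their slopes can differ between sequences that occupy the same cell.

## 7 Exact Minimax Efficiency

By Lemma 2, no robust fitted model has variance below $\tilde E[\phi(N)]/E[N]$ under $\mathcal P_0$. This is also the Cramér–Rao bound in the Gaussian model with unrestricted $\nu$. It is attained by treating size as a factor, which is rarely feasible. We define the *efficiency* of a robust model as

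$$\tilde E[\phi(N)]\,\big/\,\tilde E[v(a(N),N)].$$

Suppose that sizes are known to lie in $[n,Kn]$, with $K>1$. A *$d$-term rule* first fixes a space $\mathcal E$ of functions of size that contains the constants and has dimension at most $d+1$. For each design, contrast and covariance family, it then specifies a fitted model whose regressors $X_s(\cdot)$ have entries in $\mathcal E$. Any pattern of interactions and any centering is allowed.

The best guarantee for such rules is governed by Zolotarev's problem,

$$\delta=\delta_d(K)=\min_{z_1,\dots,z_d>0}\ \max_{1\le z\le\sqrt K}\ \Big|\prod_{k=1}^d\frac{z_k-z}{z_k+z}\Big| .$$

We use three classical facts [18, 19, 20].

- The minimum is attained at $z_k=\sqrt K\operatorname{dn}\{(2k-1)\mathsf K/(2d)\}$, where the modulus is $(1-1/K)^{1/2}$ and $\mathsf K$ is the complete elliptic integral.
- The optimal product takes the values $\pm\delta$ alternately at $d+1$ points of $[1,\sqrt K]$.
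- $\delta^2\le4\exp\{-2\pi^2d/\log(16K)\}$.

Define

$$e_d(K)=\Big(\frac{1-\delta^2}{1+\delta^2}\Big)^2\ \ge\ 1-16\exp\Big\{-\frac{2\pi^2d}{\log(16K)}\Big\}.$$

For $d=1$ the minimizer is $z_1=K^{1/4}$. For $d=2$ we have $z_1z_2=\sqrt K$, and the substitution $y=(z+\sqrt K/z)/2$ reduces the problem to $d=1$. Hence

$$e_1(K)=\frac{4\sqrt K}{(1+\sqrt K)^2},\qquad e_2(K)=1-\Big(\frac{K^{1/4}-1}{K^{1/4}+1}\Big)^4 .$$

Define knots $\xi_1<\dots<\xi_{d-1}$ by $\sum_k\arctan(\sqrt{\xi_l/n}/z_k)=l\pi/2$, and let

$$\mathcal F_d=\operatorname{span}\{1,\ (x+\xi_1)^{-1},\dots,(x+\xi_{d-1})^{-1}\}.$$

Let $R_i$ be the residual from the size-weighted regression of $N_i$ on $\mathcal F_d$. The *$d$-term SS-g rule* fits the mean

$$D_{Z_i}u(N_i)+R_i\gamma_{Z_i},\qquad u\in\mathcal F_d^{\,q},\quad \gamma_s\in\mathbb R^J, \tag{10}$$

with redundant columns dropped, and reports $\sum_iN_ic^\top\hat u(N_i)/\sum_iN_i$. For $d=1$ this is the third row of Table 1. For $d=2$ the single knot is $n\sqrt K$, the geometric mean of the extreme sizes.

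**Theorem 3.** *Fix $d\ge1$ and $K>1$.*

*(a) For every $n$, the $d$-term SS-g rule is robust. Its efficiency is at least $e_d(K)$ for every design, contrast, pair $(\Omega_0,G)$ and size distribution on $[n,Kn]$.*

*(b) For every $\epsilon>0$ and all sufficiently large $n$, every robust $d$-term rule has efficiency at most $e_d(K)+\epsilon$ in some parallel trial with a baseline period, a random intercept and sizes in $[n,Kn]$.*

*(c) Under $\mathcal P_0$, the asymptotic variance of one-term SS-g is $\phi(\tilde N)/E[N]$. That of the basic mixed model is at least $\phi(E[N])/E[N]$, and that of the fit without cluster-level random effects is $v(a^0,\tilde N)/E[N]$.*

Parts (a) and (b) show that $e_d(K)$ is the exact minimax efficiency over all ranges of sizes with ratio $K$. In particular, no other function of size and no other pattern of interactions improves on the guarantee given by centered size × sequence. The knots depend only on the range of sizes.

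Part (c) gives a planning formula: use the equal-size variance, with the size inside $\phi$ replaced by $\tilde N=E[N](1+\mathrm{CV}^2)$, where CV is the coefficient of variation of size. This substitution is familiar from parallel trials [21]. For SS-g it is asymptotically exact in every design.

## 8 Numerical Illustration

The following values are computed from the formulas above.

**Table 2.** Minimax efficiency.

| Size ratio $K$ | $d=1$ | $d=2$ | $d=3$ |
|---|---|---|---|
| 4 | 0.889 | 0.999 | > 0.999 |
| 10 | 0.730 | 0.994 | > 0.999 |
| 100 | 0.331 | 0.927 | > 0.994 |

A given design can do much better than this worst case. Take a stepped-wedge trial with four equally likely sequences and five periods, analyzed with the Hussey–Hughes model. With residual variance $\sigma^2$ and random-intercept variance $\tau^2$,

$$\phi(x)=\frac{\sigma^2}{0.375+0.25/(1+5x\tau^2/\sigma^2)} .$$

Let the intracluster correlation be 0.05, the mean size 76 and the CV 0.5, so that $\tilde N=95$. In units of $\sigma^2/(mE[N])$, the variance under $\mathcal P_0$ is 17.6 for IEE, 2.60 for SS-g and at least 2.58 for the basic mixed model. By Theorem 1(c), the two-covariate model of Section 4.3 also has variance 2.60. Here robustness to ICS costs less than 1%, whereas switching to IEE multiplies the variance by almost seven.

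## 9 Discussion

A longitudinal mixed model can be made robust to ICS by adding covariates, and it can keep its gain from combining periods. Size must interact with the sequence, which is what was randomized. Sequence and treatment coincide in a parallel trial, so the distinction does not appear in [11].

The results have limits. They concern linear working models. Binary outcomes and marginal odds ratios are covered through the cell means, but nonlinear links are not. Sizes must be unaffected by treatment.

Theorem 1 allows sizes to vary over periods, but a random intercept then calls for up to $SJ$ slopes, which requires many clusters per sequence. Theorems 2 and 3 assume common sizes, and Theorem 3 measures efficiency where the basic mixed model is correct. Its lower bound is a worst case over designs, approached as follow-up grows long relative to baseline. Finally, inference is asymptotic in the number of clusters, and we have not studied small-sample corrections.

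## Appendix A: Extended Proofs

### A.1 Proof of Theorem 1(b, c)

By A1 and A4, the eigenvalues of the averaged GLS information matrix, $\hat V$ and $\hat H$ are bounded away from zero and infinity, uniformly in $\theta$, with probability tending to one. Hence $(\hat\beta,\hat\gamma)=O_p(1)$. By (7) and A3,

$$\hat\beta-\beta=\hat H^{-1}\sum_s\hat\pi_sD_s^\top\hat V^{-1}\{\hat\mu_{\rm MRS}(s)-\mu(s)\}. \tag{11}$$

Using $\mathbb P_m\hat L^\top T=I$ in (6),

$$\hat\mu_{\rm MRS}(s)-\mu(s)=\hat\Lambda^{-1}\Big[\mathbb P_{m,s}T^\top W\{Y(s)-T\mu(s)\}-(\mathbb P_{m,s}-\mathbb P_m)T^\top W\{\hat f(s)-T\mu(s)\}\Big]. \tag{12}$$

The first average is $O_p(m^{-1/2})$, because its summands have mean zero by (1) and A2. In the second, $\hat f(s)-T\mu(s)$ is the matrix $(T,U(s))$ times an $O_p(1)$ vector common to all clusters. By A2, $(\mathbb P_{m,s}-\mathbb P_m)T^\top W(T,U(s))=O_p(m^{-1/2})$. This proves (b).

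Now let $\hat\theta\to\theta^*$ in probability. Then $\max_i\|\Sigma_i(\hat\theta)^{-1}-\Sigma_i(\theta^*)^{-1}\|\to0$. By the law of large numbers, $\hat\gamma$, $\hat V$, $\hat H$ and the centering constants converge, and $\hat\beta\to\beta$ by (b).

We may therefore replace $\hat f(s)-T\mu(s)$ in (12) by its limit $\tilde U(s)\gamma^*$, at a cost of $o_p(m^{-1/2})$. Since $E[L^\top\tilde U(s)]=0$, this gives

$$\hat\mu_{\rm MRS}(s)-\mu(s)=\mathbb P_m\Big[\frac{I\{Z=s\}}{\pi_s}L^\top\{Y-f(s)\}+L^\top\tilde U(s)\gamma^*\Big]+o_p(m^{-1/2}).$$

Substituting in (11) yields $\psi$, and the central limit theorem applies. Finally, $\hat\psi_i$ is a consistently estimated matrix times a fixed square-integrable function of cluster $i$'s data. So $\mathbb P_m\hat\psi\hat\psi^\top\to E[\psi\psi^\top]$ in probability. $\square$

### A.2 Proof of Lemma 1

Write $v(a,x)=\langle a,a\rangle_0+x\langle a,a\rangle_1$, where the two forms are built from $\Omega_0$ and $G$. The minimizer $a^0$ is $\langle\cdot,\cdot\rangle_0$-orthogonal to the linear space $\mathcal A-a^0$. Choose a $\langle\cdot,\cdot\rangle_0$-orthonormal basis $y_k$ of that space which diagonalizes $\langle\cdot,\cdot\rangle_1$, with eigenvalues $\lambda_k\ge0$. Put $\kappa_k=\langle a^0,y_k\rangle_1$, which is zero if $\lambda_k=0$. Then

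$$v\Big(a^0+\sum_k\alpha_ky_k,\,x\Big)=v(a^0,x)+\sum_k\{\alpha_k^2+x(2\kappa_k\alpha_k+\lambda_k\alpha_k^2)\}.$$

Where $\kappa_k=0$, the optimal $\alpha_k$ is zero. For the $r$ remaining indices, put $t_k=1/\lambda_k$, $b_k=-\kappa_kt_ky_k$ and $h_k=\kappa_k^2t_k^2$. Completing the square gives

$$v(a,x)=\phi_0+\phi_1x+\sum_kh_k\{(1-g_k)^2+xg_k^2/t_k\},$$

with $\phi_0=\langle a^0,a^0\rangle_0$ and $\phi_1=\min_{\mathcal A}\langle a,a\rangle_1\ge0$. The identity

$$(1-g)^2+\frac{xg^2}{t}=\frac{x}{x+t}\{1+\zeta(g,x,t)^2\} \tag{13}$$

gives (8). Setting each $\zeta$ to zero gives $\phi$. $\square$

### A.3 Proof of Lemma 2

Since $\Sigma_iT_i=T_i\Omega(N_i)$, the normal equations are

$$\mathbb P_m\big[N\hat X_Z(N)^\top\Omega(N)^{-1}\{\bar Y-\hat X_Z(N)\hat b\}\big]=0 .$$

There are finitely many sizes and $\Theta$ is compact. Under any law, therefore,

$$\hat\Delta=\tilde E\sum_s\pi_sa_s(N;\theta)^\top D_s\nu(N)\,\Big|_{\theta=\hat\theta}+o_p(1), \tag{14}$$

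and the expectation is continuous in $\theta$.

Given $\nu$, let $\mathcal P_\epsilon$ be the law with $Y(s)=\epsilon\,TD_s\nu(N)+e$, where $e$ is Gaussian with covariance (4) at $\theta_0$. The profile log-likelihood divided by $m$ converges, uniformly in $\theta$, to a function that is continuous in $(\theta,\epsilon)$. The REML correction is negligible on this scale. At $\epsilon=0$ the limit has its unique maximum at $\theta_0$. Hence, for any neighborhood of $\theta_0$ and all small $\epsilon$, $\hat\theta$ lies in that neighborhood with probability tending to one.

Under $\mathcal P_0$, $\hat\theta$ is thus consistent and $\operatorname{Cov}(\bar Y\mid N,Z)=\Omega(N)/N$. Slutsky's lemma gives the asymptotic variance $\ell^\top\mathcal I^{-1}\ell/E[N]$. By (9), this equals $\tilde E[v(a(N),N)]/E[N]$.

Suppose that $a(x)\notin\mathcal A$ for some $x\in\mathcal N$. Choose $\nu$ supported at $x$ with $\{\sum_s\pi_sD_s^\top a_s(x)-c\}^\top\nu(x)\ne0$. By continuity, this quantity stays bounded away from zero for $\theta$ near $\theta_0$. Then (14) shows that $\hat\Delta$ is inconsistent under $\mathcal P_\epsilon$ for all small $\epsilon\neq0$. $\square$

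### A.4 Proof of Theorem 2

For CS-g, (9) reads $a_s(x)=\Omega(x)^{-1}D_su(x)$, where $u$ is the unique element of $\mathcal U$ satisfying

$$\tilde E\big[u'(N)^\top\{H(N)u(N)-c\}\big]=0\qquad\text{for all }u'\in\mathcal U .$$

Also, $a(x)\in\mathcal A$ if and only if $u(x)=H(x)^{-1}c$.

(a) If $r=0$, then $a^0$ is optimal for all $x$ and $\theta$, so

$$\Omega(x)a_s^0=D_sH(x)^{-1}c\qquad\text{for all }s. \tag{15}$$

The left side is affine in $x$, and the stacked $D_s$ have full rank. Hence $H(\cdot)^{-1}c$ is affine and equals $u$. Thus $a(x)=a^0$, and (14) gives robustness. By Lemma 2 the variance is $v(a^0,\tilde N)/E[N]$. The fit without cluster-level random effects is asymptotically equivalent under $\mathcal P_0$ to $\mathbb P_m[Na_Z^{0\top}\bar Y]/E[N]$, which has the same variance.

(b) Apply Lemma 2 at $\theta_0=(1,\kappa)$. Robustness forces $u(x)=H(\kappa x)^{-1}c$. So $x\mapsto\phi(\kappa x)$ belongs to $c^\top\mathcal U$ for every $\kappa$ in an interval.

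Suppose that a nonzero vector $(w_x)_{x\in\mathcal N}$ annihilates $c^\top\mathcal U$. Then the rational function $\kappa\mapsto\sum_xw_x\phi(\kappa x)$ vanishes identically. Let $x_0$ be the smallest size with $w_{x_0}\ne0$, and let $t=\max_kt_k$. By Lemma 1, the term for $x_0$ has a pole at $\kappa=-t/x_0$, and no other term does. This is a contradiction.

(c) Take $\Omega_0=I$ and $G=\mathbf 1\mathbf 1^\top$, and suppose that $r=0$. The baseline rows of all the $D_s$ coincide, and so do the baseline entries of $a_s^0=D_sH(0)^{-1}c$. The baseline row of (15) then shows that $\mathbf 1^\top a_s^0$ does not depend on $s$.

For a cell structure, $\sum_s\pi_s\mathbf 1^\top a^0_s=\mathbf 1^\top c=0$, so the common value is zero. Here $H(0)$ is the diagonal matrix of cell probabilities. The sequence treated last, or never, occupies the control cell in every period that has one. For that sequence $\mathbf 1^\top a_s^0<0$, a contradiction.

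For the Hussey–Hughes model, $a_s^0$ is a nonzero multiple of $z_s-\sum_{s'}\pi_{s'}z_{s'}$. Its sum depends on $s$ because the sequences have different numbers of treated periods, again a contradiction. $\square$

### A.5 An approximation lemma

Put $\eta=\{2\delta/(1-\delta^2)\}^2$, so that $1+\eta=1/e_d(K)$. For $w\in\mathbb R^{d+1}\setminus\{0\}$, positive points $x_0,\dots,x_d$ and $t>0$, define

$$A_w(t)=\sqrt t\sum_{j=0}^d\frac{w_j}{x_j+t},\qquad M_w(t)=\sum_{j=0}^d\frac{|w_j|\sqrt{x_j}}{x_j+t}.$$

Both $\zeta$ and $A_w/M_w$ are unchanged when all sizes and $t$ are multiplied by the same factor. We may therefore take $n=1$.

**Lemma 3.** *(i) For every $t>0$ there is $g\in\mathcal F_d$ with $\zeta(g(x),x,t)^2\le\eta$ for all $x\in[1,K]$.*

*(ii) There are points $x_0<\dots<x_d$ in $[1,K]$ such that $\sup_{t>0}|A_w(t)|/M_w(t)\ge\sqrt\eta$ for every $w\ne0$.*

*Proof.* Let $p(z)=\prod_k(z_k+z)$, with the optimal $z_k$, and let $B(z)=p(-z)/p(z)$. Define polynomials $P$ and $Q$ by

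$$P(z^2)=p(z)p(-z),\qquad Q(z^2)=\frac{p(z)^2-p(-z)^2}{2z}.$$

They have degrees $d$ and $d-1$, and $Q$ is positive on $[0,\infty)$. Direct substitution gives

$$\frac{P(x)}{\sqrt x\,Q(x)}=\frac{2B(\sqrt x)}{1-B(\sqrt x)^2},\qquad \frac{\sqrt t\,Q(-t)}{P(-t)}=\sin2\chi(t), \tag{16}$$

where $\chi(t)=\arg p(\mathrm i\sqrt t)=\sum_k\arctan(\sqrt t/z_k)$.

The first ratio in (16) is at most $\sqrt\eta$ in absolute value on $[1,K]$. It equals $\pm\sqrt\eta$ alternately at $d+1$ points, which we take as $x_0<\dots<x_d$.

The angle $\chi$ increases from $0$ to $d\pi/2$. So the second ratio equals $\pm1$ alternately at $d$ points $t_1^*<\dots<t_d^*$, and it vanishes at the $d-1$ knots. The zeros of $Q$ are therefore the $-\xi_l$, and $\mathcal F_d$ consists of the polynomials of degree at most $d-1$ divided by $Q$.

(i) Take

$$g(x)=\frac{t}{x+t}\Big\{1-\frac{P(x)Q(-t)}{Q(x)P(-t)}\Big\}.$$

The polynomial $Q(x)P(-t)-P(x)Q(-t)$ has degree at most $d$ and vanishes at $x=-t$, so $g\in\mathcal F_d$. Moreover, $-\zeta(g(x),x,t)$ is the product of the two ratios in (16). Hence $\zeta^2\le\eta$.

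(ii) Let $w_j^*=Q(x_j)/\prod_{l\ne j}(x_l-x_j)$, which has sign $(-1)^j$. Partial fractions give

$$\frac{Q(y)}{\prod_j(x_j-y)}=\sum_j\frac{w_j^*}{x_j-y},\qquad \frac{P(y)}{\prod_j(x_j-y)}=\pm\sqrt\eta\sum_j\frac{|w_j^*|\sqrt{x_j}}{x_j-y}.$$

The first function is $O(y^{-2})$ at infinity, so $\sum_jw_j^*=0$. Taking the ratio at $y=-t$ gives

$$A_{w^*}(t)=\pm\sqrt\eta\,M_{w^*}(t)\sin2\chi(t).$$

If $\sum_jw_j\ne0$, then $|A_w|/M_w\to\infty$ as $t\to\infty$. Suppose instead that $\sum_jw_j=0$. Rescale $w$ so that $|w_j|\le|w_j^*|$ for all $j$, with $w_j=w_j^*$ for at least one $j$.

If $|A_w|<\sqrt\eta M_w$ at every $t_l^*$, then $|A_w|<\sqrt\eta M_{w^*}=|A_{w^*}|$ at those points. So $A_{w^*-w}$ has strictly alternating signs there. It is therefore not identically zero, and it has at least $d-1$ positive zeros.

However, $w^*-w$ has at most $d$ nonzero entries, and they sum to zero. So $A_{w^*-w}(t)/\sqrt t$ is either identically zero or a rational function whose numerator has degree at most $d-2$. This is a contradiction. $\square$

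### A.6 Proof of Theorem 3(a)

If $|\mathcal N|\le d$, then (10) treats size as a factor, which is robust and has efficiency one. Otherwise $1$, $x$ and the $(x+\xi_l)^{-1}$ are linearly independent on $\mathcal N$.

Let $\mathsf f$ be a basis of $\mathcal F_d$, written as a column vector. Apply Theorem 1 with $T_i\otimes\mathsf f(N_i)^\top$ in place of $T_i$, with $D_s\otimes I_d$ in place of $D_s$, and with $N_iT_i$ interacted with sequence as the added regressors. Taking residuals turns $N_iT_i$ into $R_iT_i$, so the model is (10).

Condition (3) holds because $\Sigma_iT_i=T_i\Omega(N_i)$ and $x\mathcal F_d\subset\mathcal F_d+\mathbb Rx$. Assumption A3 holds with $\beta$ equal to the coefficient vector of the size-weighted projection of $\nu$ on $\mathcal F_d$. Since $1\in\mathcal F_d$, we have $\Delta=\ell^\top\beta$ with $\ell=c\otimes\tilde E[\mathsf f(N)]$. Theorem 1(b) now gives robustness.

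Under $\mathcal P_0$, $\beta=0$ and $\gamma^*=0$, so $E[\psi\psi^\top]=H^{-1}$ in the notation of Theorem 1. The asymptotic variance of $\hat\Delta$ is

$$\ell^\top H^{-1}\ell=\min\Big\{\sum_s\pi_s\alpha_s^\top V\alpha_s:\ \sum_s\pi_s(D_s\otimes I_d)^\top\alpha_s=\ell\Big\}.$$

The relation $L\alpha_s=Ta_s(N)/E[N]$, with $T$ the original indicator matrix, identifies $\alpha_s$ with a function $a_s\in\mathcal F_d^{\,J}$. Under this identification,

$$\alpha_s=\tilde E[a_s(N)\otimes\mathsf f(N)],\qquad \alpha_s^\top V\alpha_s=\tilde E[a_s(N)^\top\Omega(N)a_s(N)]/E[N].$$

The constraint says that $\sum_s\pi_sD_s^\top a_s-c$, an element of $\mathcal F_d^{\,q}$, is orthogonal to $\mathcal F_d$. Hence it is zero. The variance is therefore

$$\frac1{E[N]}\min\big\{\tilde E[v(a(N),N)]:\ a\text{ has entries in }\mathcal F_d,\ a(x)\in\mathcal A\text{ for all }x\big\}. \tag{17}$$

For each $t_k$ in Lemma 1, choose $g_k\in\mathcal F_d$ by Lemma 3(i). The contrast $a(x)=a^0+\sum_k\{1-g_k(x)\}b_k$ is feasible in (17). By (8), $v(a(x),x)\le(1+\eta)\phi(x)$ for every $x\in[n,Kn]$. The efficiency is thus at least $1/(1+\eta)=e_d(K)$. $\square$

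### A.7 Proof of Theorem 3(b)

*Step 1: a space of dimension at most $d$.* Let $\mathcal N$ be the set of integers in $[n,Kn]$, with $n$ so large that $|\mathcal N|>d+1$. Given the rule's space $\mathcal E$, put

$$\mathcal F=\{g\in\mathcal E:\ xg(x)\in\mathcal E\}.$$

If $\mathcal F=\mathcal E$, then $\mathcal E$ contains every polynomial, which is impossible. So $\dim\mathcal F\le d$.

*Step 2: robustness forces the contrast into $\mathcal F$.* Take two equally likely sequences, treated and control, with one shared baseline cell and $J_1$ follow-up periods that have separate cells. Let $\Delta$ be the average of the $J_1$ effects. Let $\Omega(x)=I+(x/t)\mathbf 1\mathbf 1^\top$, and let the size distribution have support $\mathcal N$.

By Lemma 2, the implied contrast lies in $\mathcal A$ at every size. For the treated sequence it is therefore

$$a_1(x)=2\big(g(x)-1,\ 1/J_1,\dots,1/J_1\big)^\top$$

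for some function $g$, and for the control sequence it is $-a_1(x)$. By (9), the entries of $\Omega(x)a_1(x)/2$ lie in $\mathcal E$. These entries are $g-1+xg/t$ and $1/J_1+xg/t$. Since $1\in\mathcal E$, it follows that $g\in\mathcal F$. By (13),

$$\frac{v(a(x),x)}4=\frac1{J_1}+\frac{x}{x+t}\{1+\zeta(g(x),x,t)^2\},\qquad \frac{\phi(x)}4=\frac1{J_1}+\frac{x}{x+t}. \tag{18}$$

*Step 3: no element of $\mathcal F$ is accurate at all sizes.* Choose distinct $k_0,\dots,k_d\in\mathcal N$ with $k_j/n\to x_j$ as $n\to\infty$, where the $x_j$ come from Lemma 3(ii). As $\dim\mathcal F\le d$, some unit vector $w$ satisfies $\sum_jw_jg(k_j)=0$ for all $g\in\mathcal F$.

Fix a small $\epsilon'>0$. The supremum in Lemma 3(ii) is lower semicontinuous in $(w,x_0,\dots,x_d)$, and the unit sphere is compact. So for all large $n$, whatever $w$ is, some $t>0$ gives $|A_w(t)|/M_w(t)\ge\sqrt\eta-\epsilon'$ at the points $k_j$. Fix this $t$.

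For $g\in\mathcal F$, write $\zeta_j=\zeta(g(k_j),k_j,t)$. By the definition of $\zeta$ and the choice of $w$,

$$\sum_jw_j\frac{\sqrt{k_j}}{k_j+t}\,\zeta_j=\frac1{\sqrt t}\sum_jw_j\Big\{g(k_j)-\frac{t}{k_j+t}\Big\}=-A_w(t).$$

Let $\varpi$ be the probability distribution with mass proportional to $|w_j|\sqrt{k_j}/(k_j+t)$ at $k_j$. The triangle and Cauchy–Schwarz inequalities give

$$\sum_j\varpi(k_j)\zeta_j^2\ge(\sqrt\eta-\epsilon')^2\qquad\text{for every }g\in\mathcal F .$$

*Step 4: the size distribution.* Choose $P(N=x)\,x^2/(x+t)$ proportional to $(1-\epsilon')\varpi(x)+\epsilon'/|\mathcal N|$. This distribution has support $\mathcal N$ and does not depend on $J_1$. With $M=\tilde E[N/(N+t)]$, (18) gives

$$\frac{\tilde E[v(a(N),N)]}{\tilde E[\phi(N)]}\ \ge\ 1+(1-\epsilon')(\sqrt\eta-\epsilon')^2\,\frac{M}{M+1/J_1}.$$

For small $\epsilon'$ and large $J_1$, the right side is arbitrarily close to $1+\eta=1/e_d(K)$. $\square$

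### A.8 Proof of Theorem 3(c)

For $d=1$ the contrasts in (17) are constant, and $\tilde E[v(a,N)]=v(a,\tilde N)$. The minimum is therefore $\phi(\tilde N)$. The variance of the fit without cluster-level random effects was computed in A.4(a).

For the basic mixed model, $X_s=D_s$ and $\ell=c$, so (9) gives $\bar a=\tilde E[a(N)]\in\mathcal A$. With the forms defined in A.2, Jensen's inequality gives

$$\tilde E\langle a,a\rangle_0\ge\langle\bar a,\bar a\rangle_0,\qquad \tilde E[N\langle a,a\rangle_1]=\frac{E\langle Na,Na\rangle_1}{E[N]}\ge E[N]\,\langle\bar a,\bar a\rangle_1 .$$

Hence $\tilde E[v(a(N),N)]\ge v(\bar a,E[N])\ge\phi(E[N])$, and Lemma 2 completes the proof. $\square$
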